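\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title[A nonlinear Skolem-Mahler-Lech theorem]{A Nonlinear Skolem-Mahler-Lech Theorem in Positive Characteristic and Wild Monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\KK}{{\mathbf K}}
\newcommand{\oo}{{\mathfrak o}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\qq}{{\mathfrak q}}
\newcommand{\PP}{{\mathfrak P}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Aut}{\operatorname{Aut}}
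\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}
\begin{abstract}
In characteristic $0$, a Zariski dense orbit of a polynomial automorphism meets every proper subvariety in a finite set. In characteristic $p$ this fails already for linear maps, but it is expected to hold for most maps. We prove this for odd $p$. Fix a point of affine space of dimension at least $3$ over a global function field. For almost all polynomial automorphisms whose Jacobian is not a $p$-th power, the orbit of this point meets every proper subvariety in a finite set. The proof is local and replaces Skolem's $p$-adic interpolation. We attach to the orbit a formal torus with a Galois action on its characters, and we show that an infinite set of returns forces two independent characters to be invariant.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $f$ be an automorphism of an irreducible variety $Y$, let $x$ be a point of $Y$, and let $V\subseteq Y$ be closed. The {\it return set} is
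$$
{\mathcal Z}(f,x,V)=\{n\in\Z\mid f^n(x)\in V\}.
$$
The orbit of $x$ is called {\it generic} if this set is finite whenever $V\neq Y$. For a linear map and a hyperplane, the return set is the zero set of a linear recurrence sequence. Bell extended the Skolem-Mahler-Lech theorem to nonlinear maps as follows.

\begin{theorem}[\cite{Bell}]
If $Y$ is an affine variety over a field of characteristic $0$, then ${\mathcal Z}(f,x,V)$ consists of finitely many residue classes together with a finite set.
\end{theorem}

In particular, every Zariski dense orbit is generic. The proof writes $f^n(x)$, on residue classes, as a $p$-adic analytic function of $n$. It extends to \'etale maps (\cite{BGT}). In characteristic $p$ there is no such interpolation, and the statement is false.

\begin{example}[cf.~\cite{Lech}]
Over $\F_p(t)$, take $f(z_1,z_2)=(tz_1,(1+t)z_2)$, $x=(1,1)$ and the line $V$ given by $z_2=z_1+1$. The orbit is Zariski dense, and the return set is $\{1,p,p^2,\dots\}$.
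\end{example}

Derksen described the zero sets of linear recurrences in characteristic $p$ in terms of sums of powers of $p$. He conjectured the same description for all automorphisms of affine varieties (\cite[\S10]{Derksen}). Ghioca and Scanlon made a similar conjecture for endomorphisms (\cite[Conjecture 13.2.0.1]{BGTbook}). In general these descriptions are too optimistic (\cite{XY1,XY2}). Gao and Yang even found a map with return set $\{p^a+p^{p^a}\mid a\in\N\}$ (\cite{GY}).

The known pathologies come from algebraic groups and the Frobenius map. Xie, and also Ghioca and Scanlon, have therefore suggested that the characteristic $0$ statement should hold for most dynamical systems in characteristic $p$ (see \cite{Xie1} and \cite[\S4]{Xie2}). Gao and Yang conjecture a sufficient condition in terms of dynamical degrees (\cite[Conjecture 1.2]{GY}). There are positive results for semiabelian varieties (\cite{CGSZ,GY}), surface automorphisms (\cite{Xie1,XY3}), certain liftings of Frobenius (\cite{Yang}), and cases that can be settled by comparing the growth of heights (\cite{XY2}). For an arbitrary automorphism with a dense orbit, return sets to proper subvarieties are known to have Banach density zero (\cite{BGT2,Petsche}).

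We confirm the expectation for polynomial automorphisms and subvarieties of any dimension. Let $\KK$ be a global function field of characteristic $p$, and let $R\subseteq\KK$ be the ring of $S$-integers for a finite nonempty set $S$ of places. A {\it shear} is an automorphism of $\Aff^d$ that adds to one coordinate a polynomial in the other coordinates. Let $\Gamma$ be the group generated by the shears with coefficients in $R$.

\begin{definition}
A property holds for {\it almost all} $g\in\Gamma$ if for every $\varepsilon>0$ there are a finite quotient $\overline\Gamma$ of $\Gamma$ and a subset of $\overline\Gamma$ with at least $(1-\varepsilon)|\overline\Gamma|$ elements, such that every $g$ that maps into this subset has the property.
\end{definition}

For example, consider a random walk on $\Gamma$ whose possible steps generate $\Gamma$ and include the identity. Then the probability of having the property after $n$ steps tends to $1$. The following is our main result.

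\begin{theorem}\label{thmmain}
Suppose that $p$ is odd and $d\geq3$. Let $f_0$ be a polynomial automorphism of $\Aff^d$ over $\KK$ whose Jacobian determinant is not a $p$-th power in $\KK$, and let $x\in\KK^d$. Then for almost all $g\in\Gamma$ the orbit of $x$ under $f=f_0\circ g$ is generic.
\end{theorem}

So Derksen's conjecture holds for these orbits in the strongest possible form: neither progressions nor sums of powers of $p$ occur. The exceptional set of $g$ may depend on $x$, but it does not depend on the subvariety.

Theorem~\ref{thmmain} follows from an explicit criterion at a single place. Put $k=\overline\F_p$, $\oo=k[[t]]$ and $K=k((t))$, and let $v$ be the valuation of $K$. Let $F=(F_1,\dots,F_d)\in\oo[[z_1,\dots,z_d]]^d$ fix the origin and have diagonal linear part, with eigenvalues
$$
\lambda_i=\zeta_i(1+\omega_it+\cdots),\qquad \zeta_i\in k^\times,\ \omega_i\in k.
$$
The {\it degree} of $m\in\Z^d$ is $|m|=m_1+\cdots+m_d$. A {\it resonance} is a nonzero $m\in\Z^d$ such that $\zeta^m=1$ and $m_i\geq-|m|$ for all $i$. If $\zeta^m\neq1$, then $\lambda^m-1$ is a unit. So the Poincar\'e-Dulac procedure gives a change of variables over $\oo$, tangent to the identity, after which
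\begin{equation}\label{eqnormal}
F_i=\lambda_iz_i\Big(1+\sum_m c_{i,m}z^m\Big),\qquad c_{i,m}\in\oo,
\end{equation}
where $m$ runs over the resonances.

\begin{theorem}\label{thmlocal}
Let $p$ be odd, let $F$ be as in \eqref{eqnormal}, and let $x\in K^d$. Assume the following.
\begin{enumerate}
\item $\omega_1,\dots,\omega_d$ are linearly independent over $\F_p$.
\item There is a resonance $r$ such that every other resonance has degree at least $2|r|$.
\item Let $b_i\in k$ be the residue of $c_{i,r}$. If $a\in\F_p^d$ is not a multiple of $r\bmod p$, then $a\cdot b\notin\F_p\,(r\cdot b)$.
\item All coordinates of $x$ have the same valuation $\mu>0$, and $p-1$ divides $\mu|r|$.
\end{enumerate}
Then for every nonzero $G\in\oo[[z_1,\dots,z_d]]$ there are only finitely many $n\in\Z$ with $G(F^n(x))=0$.
\end{theorem}

The hypotheses involve finitely many coefficients, and no condition on heights or dynamical degrees. So the theorem also applies to noninvertible polynomial maps and to rational maps, near a periodic point.

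\begin{example}
Let $\zeta_1$ generate $\F_p^\times$ and let $\zeta_2,\dots,\zeta_d$ have distinct large prime orders. Let each of the tuples $\omega,b\in k^d$ be linearly independent over $\F_p$. Take any polynomial map over $\oo$ of the form
$$
F_i=\zeta_i(1+\omega_it)z_i(1+b_iz_1^{p-1})+(\mbox{terms of degree}>p).
$$
Theorem~\ref{thmlocal} applies with $r=(p-1,0,\dots,0)$. So the forward orbit of $(t,\dots,t)$ meets every hypersurface in a finite set.
\end{example}

In characteristic $0$ one would prove such a statement by linearizing $F$ (\cite{GT}). In characteristic $p$ the linearizing series typically diverges (\cite{Lindahl,Ren}). We linearize only modulo $p^l$-th powers, on discs that shrink as $l$ grows. Each step solves Artin-Schreier equations. In the limit we get the coordinates of a formal torus, and the Galois group of $K$ acts on its characters (Section~\ref{sectoric}). Infinitely many zeroes of $G$ produce a proper formal subscheme of this torus which is defined over $k$ and is Galois stable. This is impossible unless two independent characters are invariant (Section~\ref{seczeros}). We exclude such characters by finding wild ramification at one finite level (Section~\ref{secfixed}). Finally, the criterion holds with probability at least $c/q$ at a place with $q$ residue classes, and the sum of these probabilities diverges (Section~\ref{secproof}).

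Several ideas are borrowed. Lemma~\ref{lemop} is modeled on Tate's treatment of $\Z_p$-extensions (\cite{Tate}), and Proposition~\ref{propstep} uses Cartier descent (\cite[\S5]{Katz}). The descent to $k$ in Lemma~\ref{lemdescent} is a local relative of Derksen's Frobenius splitting and of the argument of Abramovich and Voloch (\cite{AV}). The rigidity argument in Section~\ref{seczeros} is a variant of Chai's theorem (\cite{Chai}), proved in the manner of the control theorems in \cite{AWZ,Ardakov}. What is new is the formal torus of a nonlinear orbit, its monodromy, and the computation of that monodromy.

We do not settle the problem for every automorphism. The cases that remain are listed in Section~\ref{secopen}.

\section{Preliminaries}
From now on $p$ is odd. Let $\Omega$ be an algebraic closure of $K$, extend $v$ to $\Omega$ with $v(t)=1$, and put $\GG=\Aut(\Omega/K)$. We fix compatible rational powers of $t$. The symbol $O(t^c)$ denotes an element of valuation at least $c$, or a series with such coefficients. Every finite extension of $K$ has the form $k((\pi))$. The order $\ord G$ of a power series over $\Omega$ is the least degree of a nonzero term.

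If $\theta$ is a derivation of a commutative $\F_p$-algebra with $\theta^p=\theta$, and $\epsilon$ is an element of the algebra, then Jacobson's formula gives the identity of operators
\begin{equation}\label{eqjac}
(\theta+\epsilon)^p-(\theta+\epsilon)=\epsilon^p+\theta^{p-1}(\epsilon)-\epsilon.
\end{equation}
If $\epsilon=\theta Y/Y$ for a unit $Y$, then $\theta+\epsilon=Y^{-1}\circ\theta\circ Y$, and both sides vanish.

We use variables $w_1,\dots,w_d$, and we write $y_i=1+w_i$ and $\theta_i=y_i\,\partial/\partial y_i$. The ring $\oo[[w_1^p,\dots,w_d^p]]$ is abbreviated to $\oo[[w^p]]$.

\begin{definition}
A {\it toral map} is a map
$$
f(y)=\big(y_1(1+th_1),\dots,y_d(1+th_d)\big),\qquad h_i\in\oo[[w^p]],
$$
such that the residues $\omega_i\in k$ of the $h_i$ modulo $(t,w)$ are linearly independent over $\F_p$.
\end{definition}

Until the end of Section~\ref{seczeros} we fix a toral map $f$. We write $\sigma G=G\circ f$ and $\sigma_e=\sigma^{p^e}$. Let $x_0$ be the point $w=0$, and put $x_n=f^n(x_0)$.

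\begin{lemma}\label{lemiter}
The automorphisms $\sigma^n$ of $\oo[[w]]$, and hence the points $x_n$, extend $t$-adically continuously to $n\in\Z_p$. For $n=cp^e$ with $c\in\Z_p$ we have
$$
\sigma^ny_i=y_i(1+t^{p^e}h_{i,n}),
$$
where $h_{i,n}\in\oo[[w^p]]$ has residue $c\,\omega_i^{p^e}$.
\end{lemma}
\begin{proof}
The operator $\Delta=(\sigma-1)/t$ preserves $\oo[[w]]$. Modulo $t$ it is the derivation $\sum h_i\theta_i$, which kills every $h_j$. So $\Delta^Ny_i\equiv h_i^Ny_i\bmod t$. Since $\sigma_e=1+t^{p^e}\Delta^{p^e}$, the powers of $\sigma$ extend to $\Z_p$, and
$$
\sigma^{cp^e}\equiv1+c\,t^{p^e}\Delta^{p^e}\bmod t^{p^e+1}.
$$
Finally, $\sigma^ny_i/y_i=\prod_{j<n}\sigma^j(1+th_i)$ lies in $\oo[[w^p]]$ for $n\in\N$, and by continuity for all $n$.
\end{proof}

For a rational number $s>0$, let $A_s$ be the ring of series $\sum c_aw^a$ whose coefficients lie in some finite extension of $K$ and satisfy $v(c_a)+s|a|\to\infty$. It carries the valuation $v_s=\min_a(v(c_a)+s|a|)$. A unit $u$ of $A_s$ satisfies $v_s(u/u(x_0)-1)>0$. The union $A=\bigcup_sA_s$ is a local domain, the ring of germs at $x_0$. We write $A_s^p$ for the subring of $p$-th powers, which consists of the series in $w_1^p,\dots,w_d^p$. Then
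\begin{equation}\label{eqdec}
A_s=\bigoplus_{a\in\{0,\dots,p-1\}^d}y^aA_s^p,
\end{equation}
and $\theta_i$ acts on the summand $y^aA_s^p$ as multiplication by $a_i$. Let $A_s'$ be the sum of the summands with $a\neq0$. We call a pair $(s,e)$ with $e\in\N$ {\it admissible} if $p^e\geq2s$.

\begin{lemma}\label{lemop}
Let $(s,e)$ be admissible.
\begin{enumerate}
\item For $n\in p^e\N$, the operator $\sigma^n$ acts on $A_s$, preserves each summand in \eqref{eqdec}, and commutes with every $\theta_i$. If $G\in A_s$ is a $p^l$-th power, then
$$
v_s(\sigma^nG-G)\geq v_s(G)+p^l(p^e-s).
$$
\item The operator $\sigma_e-1$ is bijective on $A_s'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Lemma~\ref{lemiter} we have $v_s(\sigma^nw_i-w_i)\geq p^e$. So $\sigma^n$ acts on $A_s$, and the estimate holds for $l=0$. The general estimate follows by taking $p^l$-th powers. The summands are preserved because $\sigma^ny_i/y_i\in A_s^p$, and this implies that $\sigma^n$ commutes with $\theta_i$.

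(b) Fix $a\neq0$ and put $H=\sigma_e(y^a)/y^a$. Then $(H-1)/t^{p^e}$ lies in $\oo[[w^p]]$ and has residue $(a\cdot\omega)^{p^e}\neq0$, so it is a unit. For $G\in A_s^p$ we have
\begin{equation}\label{eqinv}
(\sigma_e-1)(y^aG)=(H-1)\,y^a\Big(G+\frac{H}{H-1}(\sigma_eG-G)\Big).
\end{equation}
By (a), the operator $G\mapsto H(\sigma_eG-G)/(H-1)$ raises $v_s$ by at least $p(p^e-s)-p^e>0$. It does not enlarge the field of coefficients. So a geometric series gives the inverse.
\end{proof}

We will also use the following remark. If $u\in A$ is a unit and $\theta_iu/u\in A^p$ for all $i$, then
\begin{equation}\label{eqsingle}
u\in y^aA^p\quad\mbox{for some $a$.}
\end{equation}
Indeed, the components $u_a$ of $u$ satisfy $a_iu_a=(\theta_iu/u)u_a$ for all $i$, so only one of them is nonzero.

\section{Formal toric coordinates}\label{sectoric}
In this section we construct coordinates in which $f$ behaves like a translation of a torus, and we define their monodromy.

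\begin{definition}
A unit $u\in A$ has {\it level $l$} if there is an admissible pair $(s,e)$ such that $u$ is a unit of $A_s$ and $\sigma_eu/u$ is a $p^l$-th power in $A_s$.
\end{definition}

The same then holds for every admissible $(s',e')$ with $s'\geq s$ and $e'\geq e$. So the units of level $l$ form a group. This group is stable under the action of $\GG$ on coefficients, because $f$ is defined over $K$. Each $y_i$ has level $1$.

\begin{proposition}\label{propstep}
Let $(s,e)$ be admissible, and let $u,h$ be units of $A_s$ with $\sigma_eu/u=h^{p^l}$. Let $\psi_i\in A_s'$ be the unique element with
\begin{equation}\label{eqpsi}
(\sigma_e-1)\psi_i+\theta_ih/h\in A_s^p.
\end{equation}
Then there is a $Y\in A$ with $Y(x_0)=1$ such that $uY^{p^l}$ has level $l+1$, and such that $\epsilon_i=\theta_iY/Y$ satisfies
\begin{equation}\label{eqAS}
\epsilon_i-\epsilon_i^p=\psi_i,\qquad i=1,\dots,d.
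\end{equation}
\end{proposition}
\begin{proof}
The $\psi_i$ exist and are unique by Lemma~\ref{lemop}(b). Applying $\theta_j$ to \eqref{eqpsi} gives $(\sigma_e-1)\theta_j\psi_i=-\theta_j(\theta_ih/h)$, which is symmetric in $i$ and $j$. Hence $\theta_j\psi_i=\theta_i\psi_j$. The components in \eqref{eqdec} therefore satisfy $a_j\psi_{i,a}=a_i\psi_{j,a}$. So $\psi_{i,a}=0$ whenever $a_i=0$, which means that $\theta_i^{p-1}\psi_i=\psi_i$.

Choose $c_i\in\Omega$ with $c_i-c_i^p=\psi_i(x_0)$, and put
$$
\epsilon_i=c_i+\sum_{j\geq0}(\psi_i-\psi_i(x_0))^{p^j}.
$$
This converges in $A_{s'}$ for large $s'$, and it satisfies \eqref{eqAS}. Since $\theta_j\epsilon_i=\theta_j\psi_i$, the operators $\nabla_i=\theta_i+\epsilon_i$ commute. By \eqref{eqjac},
$$
\nabla_i^p-\nabla_i=\epsilon_i^p+\psi_i-\epsilon_i=0.
$$
So $A$ is the direct sum of the common eigenspaces of the $\nabla_i$, with eigenvalues in $\F_p^d$. Since $A$ is local, some component of $1$ is a unit. Multiplying it by a monomial in $y$ and by a constant, we get a unit that is killed by every $\nabla_i$ and has value $1$ at $x_0$. Its inverse $Y$ satisfies $\theta_iY/Y=\epsilon_i$.

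Take an admissible pair $(s',e')$ with $s'\geq s$ and $e'\geq e$ such that $Y$ is a unit of $A_{s'}$. Let $j$ run from $0$ to $p^{e'-e}-1$, and put
$$
H=\frac{\sigma_{e'}Y}{Y}\prod_j\sigma_e^jh,\qquad\mbox{so that}\qquad
\frac{\sigma_{e'}(uY^{p^l})}{uY^{p^l}}=H^{p^l}.
$$
Then
$$
\theta_iH/H=(\sigma_{e'}-1)\epsilon_i^p+\sum_j\sigma_e^j\big((\sigma_e-1)\psi_i+\theta_ih/h\big)\in A^p.
$$
By \eqref{eqsingle}, $H$ lies in one summand $y^aA_{s'}^p$, and so do its images under powers of $\sigma_{e'}$. Hence $\prod_{j=0}^{p-1}\sigma_{e'}^jH$ is a $p$-th power. So $uY^{p^l}$ has level $l+1$, with the pair $(s',e'+1)$.
\end{proof}

\begin{definition}
A {\it tower} is a sequence of tuples $u^{(l)}=(u^{(l)}_1,\dots,u^{(l)}_d)$, $l\geq1$, such that $u^{(1)}=y$, each $u_i^{(l)}$ has level $l$ and value $1$ at $x_0$, and $u_i^{(l+1)}/u_i^{(l)}$ is a $p^l$-th power in $A$.
\end{definition}

By Proposition~\ref{propstep}, every finite sequence with these properties extends to a tower. We fix a tower.

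\begin{lemma}\label{lemunique}
Every unit of level $l$ is the product of a $p^l$-th power and a monomial $(u^{(l)})^a$, where $a\in\Z^d$ is unique modulo $p^l$.
\end{lemma}
\begin{proof}
Let $u$ have level $1$. Then $\theta_iu/u$ is fixed by some $\sigma_e$, so it lies in $A^p$ by Lemma~\ref{lemop}(b). Now \eqref{eqsingle} and \eqref{eqdec} give the case $l=1$. If $u$ has level $l>1$, we can therefore write $u=(u^{(l)})^au_1^p$. Then $u_1$ has level $l-1$, and existence follows by induction. If $(u^{(l)})^a$ is a $p^l$-th power, then $p$ divides $a$ by the case $l=1$. Taking $p$-th roots and repeating the argument shows that $p^l$ divides $a$.
\end{proof}

A $p^l$-th power with constant term $1$ differs from $1$ by a series of order at least $p^l$. So the limits
$$
\eta_i=\lim_{l\to\infty}u_i^{(l)}\in\Omega[[w]],\qquad X_i=\eta_i-1,
$$
exist as formal series, and $\ord(X_i-w_i)\geq p$. In particular $\Omega[[w]]=\Omega[[X]]$. The series $\eta^a$ with $a\in\Z_p^d$ are the characters of our formal torus. Let $\gamma\in\GG$. Applying Lemma~\ref{lemunique} to $\gamma u_i^{(l)}$ for all $l$ shows that $\gamma\eta_i$ is again a character.

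\begin{definition}
The {\it monodromy} is the homomorphism $\rho:\GG\to\GL_d(\Z_p)$ defined by $\gamma(\eta^a)=\eta^{\rho(\gamma)a}$. We write $\Lambda_0\subseteq\Z_p^d$ for the submodule of vectors fixed by $\rho(\GG)$.
\end{definition}

Since $y$ is defined over $K$, we have $\rho(\gamma)\equiv1\bmod p$. The next lemma says that, in the new coordinates, the points of the orbit near $x_0$ are very close to high Frobenius powers.

\begin{lemma}\label{lemapprox}
For each $l\geq2$ there are $e\in\N$ and $\alpha_1,\dots,\alpha_d\in\Omega$ with $v(\alpha_i-1)>0$, such that
$$
v\big(u_i^{(l)}(x_n)-\alpha_i^{n/p^e}\big)\geq p^{l-2+c}
$$
for all $c\geq e$ and all $n\in p^c\Z_p$.
\end{lemma}
\begin{proof}
Choose $(s,e)$ as in the definition of level $l$, for all $i$ at once. Write $u=u_i^{(l)}$, $\phi(n)=u(x_n)$ and $\alpha_i=\phi(p^e)$. Let $n,n'\in p^c\N$. The unit $\sigma^{n'}u/u$ is a $p^l$-th power with $v_s=0$. Its values at $x_n$ and $x_0$ are $\phi(n+n')/\phi(n)$ and $\phi(n')$. By Lemma~\ref{lemop}(a),
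$$
v\big(\phi(n+n')-\phi(n)\phi(n')\big)\geq p^l(p^c-s)\geq p^{l-1+c}.
$$
So $\phi(jp^c)=\phi(p^c)^j+O(t^{p^{l-1+c}})$ for $j\in\N$, and by continuity for $j\in\Z_p$. Take $j=p$ and note that raising to the $p$-th power multiplies the valuation of an error by $p$. By induction on $c$ we get $\phi(p^c)=\alpha_i^{p^{c-e}}+O(t^{p^{l-2+c}})$. The lemma follows.
\end{proof}

\section{Zero sets of analytic functions}\label{seczeros}
In this section we prove the following substitute for Strassmann's theorem.

\begin{theorem}\label{thmzeros}
If $\Lambda_0$ has rank at most $1$, then every nonzero $G\in\oo[[w]]$ vanishes at $x_n$ for only finitely many $n\in\Z_p$.
\end{theorem}

The bound on the rank is sharp. For $f(y)=((1+t)y_1,(1+\omega t)y_2)$ with $\omega\in\F_{p^2}\setminus\F_p$ we may take $\eta=y$, so $\Lambda_0=\Z_p^2$. Here $w_2-\omega w_1$ vanishes at $x_n$ whenever $n$ is a power of $p^2$.

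Suppose that some nonzero $G$ has infinitely many zeroes. They accumulate at some $n_\infty\in\Z_p$. Replacing $G$ by $\sigma^{n_\infty}G$, we may assume that $G(x_{n_j})=0$ for a sequence of nonzero $n_j\to0$. Let $N_j$ be the largest power of $p$ dividing $n_j$. By Lemma~\ref{lemiter},
\begin{equation}\label{eqlin}
v\big((a\cdot w)(x_{n_j})\big)=N_j\qquad\mbox{for all nonzero $a\in\F_p^d$.}
\end{equation}
Fix a nonprincipal ultrafilter on the indices $j$, and take limits along it. For $P\in A$ define
$$
\nu(P)=\lim_j\frac{v(P(x_{n_j}))}{N_j}\in[0,\infty].
$$
We have $\nu(PP')=\nu(P)+\nu(P')$, $\nu(P+P')\geq\min(\nu(P),\nu(P'))$, and $\nu(P)\geq\ord P$. So $\nu$ extends to $\Omega[[w]]$, with the same properties, by taking the limit over the truncations of a series. It is invariant under $\GG$, because the points $x_{n_j}$ are defined over $K$. Put
$$
\PP=\{P\in\Omega[[w]]\mid\nu(P)=\infty\},\qquad \qq=\PP\cap k[[X]].
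$$
The ideal $\PP$ is stable under $\GG$ and contains $G$. We will show first that $\qq\neq0$, and then that $\qq=0$.

\begin{lemma}\label{lemdescent}
The ideal $\qq$ is nonzero.
\end{lemma}
\begin{proof}
Write $G=\sum_aG_aX^a$. Choose a $k$-linear map $\tau:\Omega\to k$ that does not kill every $G_a$, and put $\tau G=\sum_a\tau(G_a)X^a$. It suffices to show that $\nu(\tau G)\geq D$ for every positive integer $D$.

Let $P(X)$ be the part of $G$ of degree less than $D$, so that $\nu(P(X))\geq D$. Choose $l$ with $p^{l-2}\geq D$, take $e$ and $\alpha$ from Lemma~\ref{lemapprox}, and for large $j$ put
$$
\xi_j=(\alpha_1^{n_j/p^e}-1,\dots,\alpha_d^{n_j/p^e}-1).
$$
We have $\ord(\eta_i-u_i^{(l)})\geq D$. So Lemma~\ref{lemapprox} shows, for every polynomial $P'$ over $\Omega$, that
\begin{equation}\label{eqcompare}
\nu(P'(X))\geq D\quad\Longleftrightarrow\quad\lim_j v(P'(\xi_j))/N_j\geq D.
\end{equation}

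Choose a basis $c_1,\dots,c_h$ of the $k$-span of the coefficients of $P$ whose elements have distinct valuations. This is possible because the residue field is $k$. Write $P=\sum c_iP_i$ with $P_i\in k[X]$. Let $L=k((\pi))$ be a finite extension of $K$ containing all $\alpha_i$. The coordinates of $\xi_j$ are $(N_j/p^e)$-th powers in $L$. Since $k$ is perfect, the same is true of $P_i(\xi_j)$. So the valuation of $P_i(\xi_j)$ is infinite or an integer multiple of $v(\pi)N_j/p^e$. For large $j$, the nonzero terms $c_iP_i(\xi_j)$ therefore have distinct valuations, and
$$
v(P(\xi_j))=\min_iv(c_iP_i(\xi_j)).
$$
By \eqref{eqcompare} we get $\nu(P_i(X))\geq D$ for all $i$. Since $\tau G-\sum\tau(c_i)P_i$ has order at least $D$, we conclude that $\nu(\tau G)\geq D$.
\end{proof}

\begin{lemma}\label{lemmoore}
Let $B_1,\dots,B_d\in\Omega[[w]]$. If $\nu(\sum_jB_jX_j^Q)\geq2Q$ for all large powers $Q$ of $p$, then $B_j\in\PP$ for all $j$.
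\end{lemma}
\begin{proof}
By \eqref{eqlin} we have $\nu(a\cdot X)=1$ for all nonzero $a\in\F_p^d$. The Moore determinant $\det(X_j^{p^i})_{0\leq i<d,\,1\leq j\leq d}$ is a product of $E=1+p+\cdots+p^{d-1}$ such linear forms. So $\nu(\det(X_j^{p^iQ}))=EQ$.

Replace column $j$ of the matrix $(X_j^{p^iQ})$ by the column whose entries are $\sum_hB_hX_h^{p^iQ}$. This multiplies the determinant by $B_j$. In row $i$, the new entry has $\nu\geq p^iQ+Q$ and the other entries have $\nu=p^iQ$. So the new determinant has $\nu\geq EQ+Q$. Hence $\nu(B_j)\geq Q$ for all large $Q$.
\end{proof}

For an open subgroup $\Lambda\subseteq\Z_p^d$, let $k[[\Lambda]]\subseteq k[[X]]$ be the closed subalgebra generated by the $\eta^a$ with $a\in\Lambda$. This is the completed group algebra of $\Lambda$. It is a power series ring in the elements $\eta^a-1$, where $a$ runs over a basis of $\Lambda$. We say that $\Lambda$ {\it controls} $\qq$ if $\qq$ is generated by $\qq\cap k[[\Lambda]]$.

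Since $p$ is odd and $\rho(\gamma)\equiv1\bmod p$, the matrix $\log\rho(\gamma)$ is defined over $\Z_p$. Its kernel is the fixed module of $\rho(\gamma)$.

\begin{lemma}\label{lemcontrol}
Let $U=\log\rho(\gamma)$ with $\gamma\in\GG$. If $\Lambda$ controls $\qq$ and $U\Lambda\subseteq p^c\Z_p^d$, then
$$
\Lambda'=\{a\in\Lambda\mid Ua\in p^{c+1}\Z_p^d\}
$$
controls $\qq$.
\end{lemma}
\begin{proof}
For $a\in\Lambda$, let $\chi_j(a)\in\F_p$ be the $j$-th coordinate of $p^{-c}Ua$ modulo $p$. Let $D_j$ be the continuous $k$-derivation of $k[[\Lambda]]$ with $D_j\eta^a=\chi_j(a)\eta^a$. Let $m>c$ and $Q=p^{m+c}$. From $\rho(\gamma)^{p^m}\equiv1+p^mU\bmod p^{2m}$ we get, for $a\in\Lambda$,
$$
\gamma^{p^m}(\eta^a)\equiv\eta^a\Big(1+\sum_j\chi_j(a)X_j^Q\Big)
$$
modulo series of order at least $2Q$. By Taylor's formula, every $P\in k[[\Lambda]]$ satisfies
$$
\ord\Big(\gamma^{p^m}P-P-\sum_j(D_jP)X_j^Q\Big)\geq2Q.
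$$
If $P$ lies in $\qq$, then $\gamma^{p^m}P-P\in\PP$, and Lemma~\ref{lemmoore} gives $D_jP\in\qq$.

So $\qq\cap k[[\Lambda]]$ is stable under all $D_j$. These operators commute and satisfy $D_j^p=D_j$. Their common eigenspaces are the $\eta^ak[[\Lambda']]$ with $a\in\Lambda/\Lambda'$. Since $\eta^a$ is a unit, every element of $\qq\cap k[[\Lambda]]$ is a sum of terms $\eta^aP_a$ with $P_a\in\qq\cap k[[\Lambda']]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmzeros}]
Choose $a_0\in\Z_p^d\setminus p\Z_p^d$ with $\Lambda_0\subseteq\Z_pa_0$. Choose finitely many matrices $U_i=\log\rho(\gamma_i)$ whose common kernel is $\Lambda_0$. Starting from $\Z_p^d$ and using Lemma~\ref{lemcontrol} repeatedly, we see that
$$
\Lambda=\{a\in\Z_p^d\mid U_ia\in p^c\Z_p^d\mbox{ for all $i$}\}
$$
controls $\qq$ for every $c$. Given $N$, we have $\Lambda\subseteq\Z_pa_0+p^N\Z_p^d$ for large $c$, by the theory of elementary divisors.

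Let $P\in\qq\cap k[[\Lambda]]$. There is a series $P_1$ in one variable over $k$ such that $P-P_1(\eta^{a_0}-1)$ has order at least $p^N$. By \eqref{eqlin} we have $\nu(\eta^{a_0}-1)=1$. So
$$
\ord P_1=\nu\big(P_1(\eta^{a_0}-1)\big)\geq p^N,
$$
and hence $\ord P\geq p^N$. Such elements $P$ generate $\qq$, and $N$ is arbitrary. Thus $\qq=0$, which contradicts Lemma~\ref{lemdescent}.
\end{proof}

\section{Orbits near a fixed point}\label{secfixed}
In this section we prove Theorem~\ref{thmlocal}. We build the first levels of a tower from series centered at the fixed point. These series converge on smaller and smaller regions. At the first level where they no longer reach $x$, equation \eqref{eqAS} will be ramified.

Put $\ell=|r|$, and let $M$ consist of $0$ and the resonances. Then $M$ is a monoid with finitely many elements of each degree. Its nonzero elements have positive degree, and $M\cap p\Z^d=pM$. In particular $r\notin p\Z^d$.

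The order $e$ of $(\zeta_1,\dots,\zeta_d)$ is prime to $p$. The iterate $F^e$ has the form \eqref{eqnormal} with exponents in $M$, and with $\omega$ and $b$ replaced by $e\omega$ and $eb$. All points $F^j(x)$ satisfy (d). So we may replace $F$ by $F^e$, while keeping the monoid $M$, and assume that
$$
\lambda_i=1+\omega_it+\cdots.
$$
We write $\omega_r=r\cdot\omega$ and $b_r=r\cdot b$. By (a) we have $\omega_r\neq0$.

We work with formal sums $\sum_{m\in M}c_mz^m$ with $c_m\in\Omega$. For $\kappa\geq1$ let
$$
N_\kappa=\Big\{\sum_{m\in M\setminus\{0\}}c_mz^m\ \Big|\ v(c_m)\geq-\kappa|m|/\ell\mbox{ for all $m$}\Big\}.
$$
This set is closed under multiplication. For $c\geq0$, the set $1+t^cN_\kappa$ is a group, and $N_\kappa\subseteq t^cN_{\kappa+c}$. Write $F_i=\lambda_iz_ih_i^{(0)}$, so that $h_i^{(0)}\in1+tN_1$. Substitution of $F$ is the operator $\sigma$ given by
$$
\sigma z^m=\lambda^mz^m\prod_i(h_i^{(0)})^{m_i}.
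$$
It satisfies $(\sigma-1)N_\kappa\subseteq tN_\kappa$.

\begin{lemma}\label{lemremove}
If $h\in1+tN_\kappa$ has coefficients in a field $L\supseteq K$, then there are $Y\in1+N_\kappa$ with coefficients in $L$ and $h'\in1+t^{1/p}N_\kappa$ such that $h\,\sigma Y/Y=(h')^p$.
\end{lemma}
\begin{proof}
Let $cz^m$ be a term of $h$ of least degree with $m\notin pM$. By (a) we have $v(\lambda^m-1)=1$. So $Y_1=1-cz^m/(\lambda^m-1)$ lies in $1+N_\kappa$. The series $h\,\sigma Y_1/Y_1$ lies in $1+tN_\kappa$, and it equals $h-cz^m$ up to terms of degree greater than $|m|$. Repeat this step and let $Y$ be the product of all the factors. Then $h\,\sigma Y/Y\in1+tN_\kappa$ has all its exponents in $pM$. So its $p$-th root lies in $1+t^{1/p}N_\kappa$.
\end{proof}

Put $\kappa_j=1+j(1-1/p)$. We have $t^{1/p}N_{\kappa_j}\subseteq tN_{\kappa_{j+1}}$, so the lemma can be applied repeatedly. We obtain series $h_i^{(j)}$ and $Y_i^{(j)}$ with coefficients in $K^{1/p^j}$, such that
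\begin{equation}\label{eqsteps}
\begin{gathered}
h_i^{(j)}\,\sigma Y_i^{(j)}/Y_i^{(j)}=(h_i^{(j+1)})^p,\\
Y_i^{(j)}\in1+N_{\kappa_j},\qquad h_i^{(j+1)}\in1+t^{1/p}N_{\kappa_j}.
\end{gathered}
\end{equation}
Put $Z_i=z_iY_i^{(0)}$. Our formal sums can also be expanded in the monomials $Z^m$. This changes neither the description of $N_\kappa$ nor the coefficient with exponent $r$. In these coordinates $\sigma$ is nearly linear:
\begin{equation}\label{eqZ}
\sigma Z_i=\lambda_iZ_i(h_i^{(1)})^p,\qquad(h_i^{(1)})^p\in1+t^pN_{\kappa_1}.
\end{equation}
Write the coefficient with exponent $r$ in $h_i^{(j)}$ as $t^{1-\kappa_j}\beta_i^{(j)}$. Then $v(\beta_i^{(j)})\geq0$.

\begin{lemma}\label{lembeta}
For every $j\geq1$ there is a $C_j\in k^\times$ such that for all $i$
$$
\beta_i^{(j)}=C_j\,(b_i^p-b_r^{p-1}b_i)^{1/p}+O(t^{1/p}).
$$
\end{lemma}
\begin{proof}
We fix $i$ and drop it from $h$, $Y$ and $\beta$.

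{\bf The case $j=1$.} Consider the ring of sums with $v(c_m)\geq-|m|/\ell$ for all $m\in M$. Reduce it by sending $c_mz^m$ to $\bar c_mT^m$, where $\bar c_m\in k$ is the residue of $c_mt^{|m|/\ell}$. By (b), the series $(h^{(0)}-1)/t$ reduces to $b_iT^r$, and $(\sigma-1)/t$ reduces to the derivation
$$
\sum_{h=1}^d(\omega_h+b_hT^r)\partial_h,\qquad\mbox{where}\quad\partial_hT^m=m_hT^m.
$$
Let $\overline Y$ be the reduction of $Y^{(0)}$. By \eqref{eqsteps}, the series $((h^{(1)})^p-1)/t$ reduces to
\begin{equation}\label{eqred}
b_iT^r+\sum_h(\omega_h+b_hT^r)\,\partial_h\overline Y/\overline Y.
\end{equation}
So in \eqref{eqred} the coefficient of $T^{nr}$ is $0$ for $0<n<p$, and the coefficient of $T^{pr}$ is the residue of $(\beta^{(1)})^p$.

The expression $\partial_{h'}(\partial_h\overline Y/\overline Y)$ is symmetric in $h$ and $h'$. So for $0<n<p$ the coefficient of $T^{nr}$ in $\partial_h\overline Y/\overline Y$ is $r_h\varepsilon_n$, with $\varepsilon_n$ independent of $h$. By \eqref{eqjac}, the coefficient of $T^{pr}$ is $r_h\varepsilon_1^p$. Hence
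$$
b_i+\omega_r\varepsilon_1=0,\qquad\omega_r\varepsilon_n+b_r\varepsilon_{n-1}=0\quad(1<n<p),
$$
and the residue of $(\beta^{(1)})^p$ is
$$
\omega_r\varepsilon_1^p+b_r\varepsilon_{p-1}=-\omega_r^{1-p}(b_i^p-b_r^{p-1}b_i).
$$
Since $\beta^{(1)}\in k[[t^{1/p}]]$, this proves the case $j=1$.

{\bf The induction step.} Let $j\geq1$, and let $E$ be the Artin-Hasse exponential. Every sum with constant term $1$ is uniquely a product $\prod_{m\neq0}E(c_mZ^m)$. If the sum lies in $1+t^cN_\kappa$ with $c\geq0$, then every $c_mZ^m$ lies in $t^cN_\kappa$. Both facts follow by induction on the degree. Since $r\notin pM$, the map
$$
W:\ \prod_mE(c_mZ^m)\mapsto(t^{\kappa_j}c_r,\ t^{p\kappa_j}c_{pr})
$$
is a homomorphism to the additive group of Witt vectors of length $2$ over $\Omega$ (see \cite[Chapter V]{Serre}). By \eqref{eqsteps} we have
\begin{align*}
W(h^{(j)})&=\big(t\beta^{(j)},\,O(t^{p-1+1/p})\big),\\
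W((h^{(j+1)})^p)&=\big(0,\,t(\beta^{(j+1)})^p\big),\\
W(Y^{(j)})&=(a_0,a_1)\quad\mbox{with $v(a_0),v(a_1)\geq0$.}
\end{align*}
By \eqref{eqZ}, the series $\sigma Y^{(j)}$ is obtained from $Y^{(j)}$ by the substitution $Z^m\mapsto\lambda^mZ^m$, up to a factor in $1+t^pN_{\kappa_j}$. This substitution multiplies $W$ by the Teichm\"uller vector $[\lambda^r]$. Put $\tau=\lambda^r-1=\omega_rt+O(t^2)$. Then $[\lambda^r]-1=(\tau,\tau_1)$, where
$$
\tau_1=\sum_{n=1}^{p-1}\frac1p\binom pn\tau^n=\tau+O(t^2).
$$
So applying $W$ to \eqref{eqsteps} gives
\begin{multline*}
\big(0,t(\beta^{(j+1)})^p\big)=\big(t\beta^{(j)},O(t^2)\big)\\
+\big(\tau a_0,\ \tau^pa_1+\tau_1a_0^p\big)+\big(O(t^p),O(t^p)\big).
\end{multline*}
The first components give $a_0=-\beta^{(j)}/\omega_r+O(t)$. All first components are $O(t)$, so the carries in the Witt sum are $O(t^p)$. The second components now give
$$
(\beta^{(j+1)})^p=\omega_ra_0^p+O(t)=-\omega_r^{1-p}(\beta^{(j)})^p+O(t).
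$$
Taking $p$-th roots completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmlocal}]
By (d), the number $l=(p(\mu\ell-1)+1)/(p-1)$ is an integer, and $l\geq2$. We have
\begin{equation}\label{eqkappa}
\kappa_l=\mu\ell+\frac1p,\qquad\kappa_{l-1}=\mu\ell-\Big(1-\frac2p\Big)<\mu\ell.
\end{equation}

{\bf Step 1: the toral map.} The map $F$ preserves the polydisc $z_i=z_i(x)(1+w_i')$, $v(w_i')>0$. If $\kappa<\mu\ell$, then an element of $N_\kappa$ with coefficients in a finite extension $L$ of $K$ converges to an element of $\oo_L[[w']]$, where $\oo_L$ is the valuation ring of $L$. This evaluation commutes with $\sigma$. Put
$$
y_i=1+w_i=Z_i/Z_i(x).
$$
Since $\mu\ell\geq2$, we have $Y_i^{(0)}\in1+t\oo[[w']]$. So $w_i\equiv w_i'\bmod t$ and $\oo[[w]]=\oo[[w']]$. The point $w=0$ is $x$. The series $(h_i^{(1)})^p$ has coefficients in $K$, so by \eqref{eqZ}
\begin{equation}\label{eqtoral}
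\sigma y_i/y_i\in\lambda_i\,(1+t^p\oo[[w^p]]).
\end{equation}
Thus $F$ is a toral map in the coordinates $y$. A nonzero $G\in\oo[[z]]$ restricts to a nonzero element of $\oo[[w]]$. By Theorem~\ref{thmzeros} it suffices to find a tower for which $\Lambda_0$ has rank at most $1$.

{\bf Step 2: the tower.} For $j\leq l$, let $u_i^{(j)}$ be the product $z_i\prod_{n<j}(Y_i^{(n)})^{p^n}$ divided by its value at $x$. By \eqref{eqsteps} and \eqref{eqkappa}, it is a unit of $\oo[[w]]$, the series $h_i^{(j)}$ converges as well, and
$$
\sigma u_i^{(j)}/u_i^{(j)}=\lambda_i(h_i^{(j)})^{p^j}.
$$
So $u^{(1)},\dots,u^{(l)}$ is the beginning of a tower. Define $u_i^{(l+1)}=u_i^{(l)}Y_i^{p^l}$, where $Y_i\in A$ is given by Proposition~\ref{propstep} with $(s,e)=(1/2,0)$. Then extend to a tower.

Let $a\in\Lambda_0$. We claim that $a$ is a multiple of $r$ modulo $p$. Since $\Z_p^d/\Lambda_0$ is torsion free, this will finish the proof. Suppose the claim fails. Choose $a'\in\Z^d$ with $a'\equiv a\bmod p^{l+1}$, and put
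$$
h=\prod_i(h_i^{(l)})^{a_i'},\qquad Y=\prod_iY_i^{a_i'}.
$$
Choose an index $i$ with $p\nmid r_i$, and put $\epsilon=\theta_iY/Y$. Equations \eqref{eqpsi} and \eqref{eqAS} are additive under products, and a constant factor in $h$ does not affect them. So
\begin{equation}\label{eqobs}
\epsilon-\epsilon^p=\psi,\qquad\psi\in A_{1/2}',\qquad(\sigma-1)\psi+\theta_ih/h\in A_{1/2}^p.
\end{equation}
The series $\eta^a/(u^{(l)})^{a'}$ is fixed by $\GG$, and it agrees with $Y^{p^l}$ in degrees less than $p^{l+1}$. So the linear coefficients of $Y$ are fixed by $\GG$. In particular, $\epsilon(x)$ is fixed by $\GG$.

{\bf Step 3: ramification.} We have $h\in1+t^{1/p}N_{\kappa_{l-1}}$. By \eqref{eqkappa}, the term of $h$ with monomial $Z^m$ is $y^m$ times a constant of valuation at least
$$
\frac1p+\frac{|m|}{\ell}\Big(1-\frac2p\Big).
$$
For $m\neq0,r$ this is at least $2-3/p\geq1$, by (b). The coefficient of $Z^r$ is $t^{1-\kappa_l}\sum_ja_j'\beta_j^{(l)}$. By (c) we have
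$$
\sum_ja_j'(b_j^p-b_r^{p-1}b_j)=(a'\cdot b)^p-b_r^{p-1}(a'\cdot b)\neq0.
$$
Also, $Z(x)^r$ lies in $K$ and has valuation $\mu\ell$. So by Lemma~\ref{lembeta} there is a $c\in k^\times$ with
$$
h=1+c\,t^{1-1/p}y^r+O(t),\qquad\theta_ih/h=c\,r_i\,t^{1-1/p}y^r+O(t).
$$
Let $L=K^{1/p^l}$. On $\oo_L[[w^p]]$ the operator $\sigma-1$ is divisible by $t^p$. So \eqref{eqinv} shows that $(\sigma-1)/t$ is bijective on $y^m\oo_L[[w^p]]$ for every $m\notin p\Z^d$. By \eqref{eqtoral} we have $(\sigma-1)y^r=\omega_rt\,y^r+O(t^2)$. Hence \eqref{eqobs} gives
$$
\psi=c'\,t^{-1/p}y^r+O(1),\qquad c'=-c\,r_i/\omega_r\in k^\times.
$$
Evaluating at $x$, we get $\epsilon(x)-\epsilon(x)^p=c't^{-1/p}+O(1)$. By Hensel's lemma the last term equals $\epsilon_0-\epsilon_0^p$ for some $\epsilon_0\in L$. Then $\xi=(\epsilon(x)-\epsilon_0)^p$ is fixed by $\GG$ and satisfies
$$
\xi-\xi^p=(c')^p\,t^{-1}.
$$
So $\xi$ is separable over $K$, and therefore lies in $K$. But the equation forces $v(\xi)=-1/p$. This contradiction proves the claim.
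\end{proof}

\section{Proof of the main result}\label{secproof}
We now prove Theorem~\ref{thmmain}. Let $\ee_1,\dots,\ee_d$ be the standard basis vectors and let ${\bf 1}$ be their sum. Choose $n_0\geq0$ such that $p-1$ divides $d+1+n_0$. Put
$$
r={\bf 1}+p(\ee_1+n_0\ee_2),\qquad\ell=|r|,\qquad N=\ell+2.
$$
Then $p-1$ divides $\ell$. Let $j_0\in\KK^\times$ be the Jacobian of $f_0$.

Let $\pp$ be a maximal ideal of $R$, with residue field $\F$ of cardinality $q$. We identify the completion of $R$ at $\pp$ with $\F[[t]]\subseteq\oo$. We exclude finitely many $\pp$, so that $q$ is large, $f_0$, $f_0^{-1}$ and $x$ are integral at $\pp$, and $j_0$ and $dj_0/dt$ are units. The last condition can be met because $j_0$ is not a $p$-th power, so that $dj_0\neq0$.

For $a\in\F^d$ let ${\mathfrak m}_a\subseteq R[z]$ be the corresponding maximal ideal, and let $W_a$ be the finite scheme defined by ${\mathfrak m}_a^N$. Both $\Gamma$ and $f_0$ act on the disjoint union of the $W_a$. Let $\Gamma_\pp$ be the image of $\Gamma$ in the automorphism group of this union, which is finite. Let $\bar x\in\F^d$ be the reduction of $x$. Let $J\subseteq\Gamma_\pp$ be the subgroup of elements that are the identity on $W_a$ for all $a\neq\bar x$. On $W_{\bar x}$ we use coordinates $z$ centered at $x$, so that its ring is $\F[[t,z]]/(t,z)^N$.

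\begin{lemma}[cf.~\cite{Maubach}]\label{lemalt}
The permutations of $\F^d$ induced by $\Gamma$ include all even permutations.
\end{lemma}
\begin{proof}
The action is $2$-transitive, because it includes $\SL_d(\F)$ and the translations. Every function $\F^{d-1}\to\F$ is a polynomial, so a shear can have as its support any line parallel to an axis. If two such lines meet in one point, then the commutator of the two shears is a $3$-cycle. By Jordan's theorem, a primitive group containing a $3$-cycle contains the alternating group.
\end{proof}

\begin{lemma}\label{lemJ}
The group $J$, acting on $W_{\bar x}$, contains
\begin{enumerate}
\item the linear maps in $\SL_d(\F[[t]])$;
\item the translations $z\mapsto z+tc$ with $c\in\F^d$;
\item for every $c\in\F^d$ with $\sum c_i=0$, a map of the form
$$
z_i\mapsto z_i(1+c_iz^r),\qquad i=1,\dots,d.
$$
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P\in(t,z)$ be a polynomial that does not involve $z_i$, and consider the shear $z\mapsto z+P\ee_i$ of $W_{\bar x}$. By the Chinese remainder theorem in the other $d-1$ variables, it is induced by a shear in $\Gamma$ that fixes all points of $\F^d$ and is the identity on $W_a$ for $a\notin\bar x+\F\ee_i$. These elements normalize $J$. The commutator of two of them with different directions lies in $J$, because the two lines meet only in $\bar x$.

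The group $\SL_2(\F[t]/t^N)$, acting on two of the coordinates, is generated by two abelian groups of such shears. These commute modulo $J$, and the group is perfect since $q>3$. So it lies in $J$, and (a) follows. The commutator of $z\mapsto z+z_j\ee_i$ and $z\mapsto z+ct\ee_j$, with $c\in\F$, is the translation by $\pm ct\ee_i$. This gives (b).

For (c), let $i<d$ and $c\in\F$. Put $P=cz^{r+\ee_d}/z_i^{r_i}$ and $P'=z_i^{r_i+1}$. Both have degree at least $2$. Modulo terms of degree at least $\ell+2$, the commutator of $z\mapsto z+P\ee_i$ and $z\mapsto z+P'\ee_d$ is
$$
z\mapsto z\pm\Big(P\frac{\partial P'}{\partial z_i}\ee_d-P'\frac{\partial P}{\partial z_d}\ee_i\Big)=z\pm2cz^r(z_d\ee_d-z_i\ee_i),
$$
because $r_i\equiv r_d\equiv1\bmod p$. Products of these maps give (c).
\end{proof}

Let $F$ be a polynomial map over $\F[[t]]$ with $F(0)\equiv0\bmod t$. Suppose that its linear part modulo $t$ has distinct eigenvalues in $\F\setminus\{0,1\}$. By Hensel's lemma, $F$ has a unique fixed point congruent to $0$, and its derivative there can be diagonalized over $\F[[t]]$. We call $F$ {\it good} if, moreover, in some coordinates \eqref{eqnormal} at this fixed point, $F$ and the point $x$ satisfy the hypotheses of Theorem~\ref{thmlocal} with our $r$ and with $\mu=1$.

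Hypotheses (b) and (c) involve only $F$ modulo $t$, up to degree $\ell+1$. Hypotheses (a) and (d) involve only the fixed point and the derivative there, modulo $t^2$. So goodness depends only on the restriction of $F$ to $W_{\bar x}$.

\begin{lemma}\label{lemcount}
There are constants $C,c_0>0$, depending only on $p$ and $d$, with the following property. Let $q>C$. Let $F$ be a polynomial map over $\F[[t]]$ with $F(0)\equiv0\bmod t$ and with constant Jacobian $\delta(1+\delta_1t+\cdots)$, where $\delta\in\F^\times$ has order greater than $C$ and $\delta_1\neq0$. Then $F\circ\phi$ is good for at least $c_0|J|/q$ elements $\phi\in J$.
\end{lemma}
\begin{proof}
{\bf Step 1: the resonances.} The elements of $\Gamma$ have Jacobian $1$. So by Lemma~\ref{lemJ}(a), the linear part of $F\circ\phi$ modulo $t$ is uniformly distributed over the matrices with determinant $\delta$.

Choose $\zeta_2,\dots,\zeta_{d-1}\in\F^\times$ freely, and put
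$$
\zeta_1=\delta^{-1/p}\zeta_2^{-n_0},\qquad\zeta_d=\delta/(\zeta_1\cdots\zeta_{d-1}).
$$
Then $\zeta^{\bf 1}=\delta$ and $\zeta^r=1$. Every $m\in\Z^d$ can be written uniquely as
$$
m=\alpha{\bf 1}+\beta(\ee_1+n_0\ee_2)+\sum_{i=2}^{d-1}m_i'\ee_i,
$$
and then $(\zeta^m)^p=\delta^{p\alpha-\beta}\prod_i\zeta_i^{pm_i'}$.

Consider the finitely many $m\notin\Z r$ whose coordinates are at most $2d\ell$ in absolute value. If all $m_i'$ vanish, then $p\alpha-\beta$ is nonzero and bounded, so $\zeta^m\neq1$ when $C$ is large. Otherwise $\zeta^m=1$ holds for $O(q^{d-3})$ of the choices. So for at least $(q-1)^{d-2}/2$ choices we have $\zeta^m\neq1$ for all these $m$. For such a choice the $\zeta_i$ are distinct and different from $1$, and hypothesis (b) holds.

The conjugacy class of a diagonal matrix with distinct entries makes up a proportion $(q-1)^{1-d}$ of the matrices with its determinant. Each class comes from at most $d!$ tuples. So for a proportion at least $1/(2\,d!\,q)$ of the $\phi\in J$, the linear part of $F\circ\phi$ modulo $t$ has such a tuple of eigenvalues.

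{\bf Step 2: the other hypotheses.} Fix one of these linear parts, and let ${\mathcal F}$ be the set of the maps $F\circ\phi$ on $W_{\bar x}$ that have it. We show that a proportion $1-O(1/q)$ of ${\mathcal F}$ is good. After conjugating by an element of $\SL_d(\F)\subseteq J$, we may assume that the linear part is the diagonal matrix $\zeta$.

The set ${\mathcal F}$ is permuted by composition on the right with any element of $J$ whose linear part modulo $t$ is the identity. So it suffices to show, for each $F'\in{\mathcal F}$, that $F'\phi_1\phi_2\phi_3$ is good with probability $1-O(1/q)$, where $\phi_1,\phi_2,\phi_3$ are the following independent random elements of $J$. Let $H\subseteq\F^d$ be the hyperplane $\sum c_i=0$.

Let $\phi_1$ be the map in Lemma~\ref{lemJ}(c), with $c$ uniform in $H$. It replaces $b$ by $b+c$. Let $a\in\F_p^d$ not be a multiple of $r\equiv{\bf 1}$, and let $e\in\F_p$. Then $(a-e{\bf 1})\cdot(b+c)$ is a nonconstant affine function on $H$. So hypothesis (c) fails with probability at most $p^{d+1}/q$.

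Let $\phi_2$ be the translation by $tc$, with $c$ uniform in $\F^d$. It does not change the map modulo $t$. The fixed point is now $t\xi$ modulo $t^2$, where $\xi\in\F^d$ satisfies
$$
(1-\zeta)\xi\equiv F'(0)/t+\zeta c\bmod t.
$$
So $\xi$ is uniform in $\F^d$. In the coordinates \eqref{eqnormal} the point $x$ is $-t\xi$ modulo $t^2$. Thus hypothesis (d) with $\mu=1$ fails with probability at most $d/q$.

Let $\phi_3\in\SL_d(\F[[t]])$ be diagonal with entries $1+c_it$ modulo $t^2$, with $c$ uniform in $H$. It changes neither the map modulo $t$ nor the fixed point modulo $t^2$. The derivative at the fixed point is diagonal modulo $t$ with distinct entries, so its eigenvalues agree with its diagonal entries modulo $t^2$. Hence $\phi_3$ replaces $\omega$ by $\omega+c$. Taking determinants gives ${\bf 1}\cdot(\omega+c)=\delta_1\neq0$. If $a\in\F_p^d$ is not a multiple of ${\bf 1}$, then $a\cdot(\omega+c)$ is a nonconstant affine function on $H$. So hypothesis (a) fails with probability at most $p^d/q$.
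\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
For $g\in\Gamma$ put $f=f_0\circ g$, and let $T$ be the period of $\bar x$ under $f$. We say that $g$ is {\it good at $\pp$} if $f^T$ is good. This depends only on the image of $g$ in $\Gamma_\pp$.

Suppose that $g$ is good at some $\pp$, and let $V\neq\Aff^d$ be closed, over any extension of $\KK$. Expanding an equation of $V$ in a basis of that extension gives a nonzero polynomial $G$ over $\KK$ that vanishes on the $\KK$-points of $V$. Apply Theorem~\ref{thmlocal} to $f^T$ and to scalar multiples of the polynomials $G\circ f^i$ with $0\leq i<T$. It follows that ${\mathcal Z}(f,x,V)$ is finite. So it remains to show that almost all $g$ are good at some $\pp$.

Let $g$ be uniform in $\Gamma_\pp$. By Lemma~\ref{lemalt}, the permutation of $\F^d$ induced by $f$ is uniform on the symmetric group or on a coset of the alternating group. In either case $T$ takes each of the values $1,\dots,q^d-2$ with probability $q^{-d}$.

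The Jacobian of $f^T$ is $j_0^T=\delta(1+\delta_1t+\cdots)$, and $\delta_1\neq0$ if $p\nmid T$. Let $o$ be the order of $j_0$ modulo $\pp$. Since $j_0$ is not a root of unity, $o$ tends to infinity with $q$. If $\delta$ has order at most $C$, then $o$ divides $C!\,T$. So $f^T$ satisfies the assumptions of Lemma~\ref{lemcount} with probability at least
$$
1-\frac1p-\frac{C!}{o}-\frac2{q^d},
$$
which exceeds $1/2$ for all but finitely many $\pp$.

Replacing $g$ by $g\circ\phi$ with $\phi\in J$ does not change $T$. Since $\phi$ is the identity at the other points of the cycle, it replaces the restriction of $f^T$ to $W_{\bar x}$ by $f^T\circ\phi$. By Lemma~\ref{lemcount}, applied to each coset $gJ$, a proportion at least $c_0/(2q)$ of $\Gamma_\pp$ is good at $\pp$.

Let $\Sigma$ be a finite set of maximal ideals that have not been excluded. By the Chinese remainder theorem, every shear over $R$ is congruent modulo $\pp^N$ to a shear that is trivial modulo the $N$-th powers of the other ideals in $\Sigma$. So $\Gamma\to\prod_{\pp\in\Sigma}\Gamma_\pp$ is surjective. In this finite quotient, the proportion of elements that are good at no $\pp\in\Sigma$ is at most
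$$
\prod_{\pp\in\Sigma}\Big(1-\frac{c_0}{2|R/\pp|}\Big).
$$
The sum $\sum_\pp|R/\pp|^{-1}$ diverges, so this product can be made arbitrarily small.
\end{proof}

\section{Open problems}\label{secopen}
{\bf Individual orbits.} For a given $f$ and $x$, goodness at a given place can be checked by a finite computation. We cannot prove that a good place exists for every pair without special structure. The difficulty resembles that of finding non-Wieferich primes. It is also natural to ask how the rank of $\Lambda_0$ is related to the global dynamics. The condition ``rank at most $1$'' in Theorem~\ref{thmzeros} has the same shape as the condition in \cite[Conjecture 1.2]{GY} that at most one cohomological Lyapunov multiplier is a rational power of $p$.

{\bf Volume preserving maps and characteristic $2$.} If the Jacobian is a $p$-th power, for instance if it equals $1$, then $\omega_1+\cdots+\omega_d=0$ at every place, and Theorem~\ref{thmlocal} never applies. One would need a version of Section~\ref{sectoric} with a formal torus of dimension $d-1$. For $p=2$ the strict inequality in \eqref{eqkappa} fails, so the ramification would have to be detected in a different way.

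{\bf Effective bounds.} Derksen's theorem for linear recurrences is effective. Our proof of Theorem~\ref{thmzeros} uses compactness, and it bounds neither the number nor the size of the zeroes. Is the number of returns of a good orbit to a hypersurface bounded in terms of the degree of the hypersurface?

\end{document}
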